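\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{oss}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\large\textbf{A SHORT PROOF OF STRONG WELL-POSEDNESS\\ FOR TWO-DIMENSIONAL NONLOCAL\\ CAHN-HILLIARD-NAVIER-STOKES SYSTEMS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The nonlocal Cahn-Hilliard-Navier-Stokes system describes phase separation in a viscous binary fluid with long-range interactions. Frigeri, Grasselli and Krej\v{c}\'{\i} showed that, for regular potentials, it has a unique global strong solution in two dimensions. We give a shorter proof which works directly on the weak solution, so that no estimate needs an approximation of the system. Its core is one elementary inequality for the difference of two solutions of the convective equation. This inequality gives uniqueness and continuous dependence. When a solution is compared with its own time translate, it gives the regularity as well. We also show that the highest regularity in the original statement holds up to the initial time if and only if the initial chemical potential satisfies a compatibility condition, which was used there implicitly. All the other assertions are proved without this condition.
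\\
\\
\noindent\textbf{Keywords}: nonlocal Cahn-Hilliard equations, Navier-Stokes equations, strong solutions, time translations, compatibility conditions.
\\
\\
\textbf{AMS Subject Classification 2020}: 35B65, 35Q30, 45K05, 76D03, 76T06.
\end{abstract}

\section{Introduction}
In the diffuse interface description of a binary fluid known as model H (see \cite{HH}), the unknowns are the mean velocity $u$ and the relative concentration $\varphi$. The former obeys the Navier-Stokes equations with a capillary force, and the latter a Cahn-Hilliard equation with transport. With the nonlocal free energy of \cite{GL}, unit density and mobility, and a constant viscosity $\nu>0$, the equations are
\begin{align}
&\varphi_t+u\cdot\nabla\varphi=\Delta\mu,\label{s1}\\
&\mu=a\varphi-J\ast\varphi+F'(\varphi),\label{s2}\\
&u_t-\nu\Delta u+(u\cdot\nabla)u+\nabla\pi=\mu\nabla\varphi+h,\qquad \dive u=0,\label{s3}
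\end{align}
in $Q:=\Omega\times(0,T)$, together with
\begin{align}
&\partial_n\mu=0,\quad u=0\quad\mbox{on }\partial\Omega\times(0,T),\qquad u(0)=u_0,\quad\varphi(0)=\varphi_0.\label{s4}
\end{align}
Here $\Omega\subset\mathbb{R}^2$ is a smooth bounded domain, $F$ a double well potential, $\pi$ the pressure and $h$ a volume force. The kernel $J$ enters through $(J\ast\varphi)(x):=\int_\Omega J(x-y)\varphi(y)dy$ and $a:=J\ast1$.

Weak solutions were constructed in \cite{CFG}. Existence, uniqueness and continuous dependence of strong solutions form the main theorem of Frigeri, Grasselli and Krej\v{c}\'{\i} \cite[Theorem 2]{FGK}. Their proof takes the boundedness of $\varphi$ from the $L^p$ iteration of \cite{BH}, and then tests both \eqref{s1} and its time derivative by $\mu_t$. The second test produces the term $\int_\Omega F'''(\varphi)\varphi_t^3$. To control it one needs $L^p$ bounds on $\nabla\varphi$ in terms of $\varphi_t$, a nonlinear comparison between $\nabla\varphi_t$ and $\nabla\mu_t$, and a superlinear differential inequality. These estimates are formal, and their justification is left to a Galerkin scheme. Later, uniqueness was extended to weak solutions in \cite{FGG}. For singular potentials, strong solutions were obtained by time discretization in \cite{FGGS} (degenerate mobility) and by a refined use of the test function $\mu_t$ in \cite{GGGP}. Difference quotients in time were employed in \cite{GGG,DGG}, which are the closest to the present note in method.

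Our point is that the estimates on $\varphi_t$ need no computation beyond the one for continuous dependence. After bounding $\varphi$ by a truncation, we estimate the difference of two solutions of \eqref{s1}--\eqref{s2}, in $H^1(\Omega)'$ and in $L^2(\Omega)$ at once. We then extend the solution to negative times by its initial value and compare it with its translate. The linear Gronwall lemma gives both levels of regularity, up to $t=0$. The equation is never differentiated in time, $\mu_t$ is never a test function, no cubic term arises, and the assumption $F\in C^3$ is not needed. Apart from textbook facts on Sobolev spaces and the Neumann problem, we use only two results, both of which are also used in \cite{FGK}: the existence of a weak solution and the classical regularity theorem for the planar Navier-Stokes equations.

The ingredients have well-known sources. Deducing time regularity from a contraction estimate is a basic device of nonlinear semigroup theory (see \cite{K,Br}). Differences of solutions are estimated in the dual norm in \cite{FGK,FGG} and in $L^2$ in \cite{FGS,GGGP}, and our way of writing the capillary force comes from \cite{FGG}. The truncation method is that of De Giorgi and Stampacchia \cite{St} (cf. \cite{P} for its use in nonlocal Cahn-Hilliard equations). What we contribute is their arrangement into a short and complete proof.

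One clause of \cite[Theorem 2]{FGK} has to be corrected. The bounds on $\varphi_t$ in $L^\infty(0,T;L^2)$ and on $\varphi$ in $L^\infty(0,T;H^2)$ are stated there for every $\varphi_0\in H^2(\Omega)$, but they can fail even for smooth data. We prove that they hold exactly when the initial chemical potential lies in the domain of the Neumann Laplacian. The analogous condition appears as a sufficient one in \cite{FGGS} (see also \cite[Section 2]{FGS}). Section 3 contains the whole proof for such data. Section 4 exhibits incompatible data and shows that the $W^{1,p}$ bound stated in \cite{FGK} remains true for them.

\section{Notation and preliminary results}
Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, with $V\subset H\subset V'$ as usual. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$, for scalars, vectors and matrices alike. Define $A:V\to V'$ by $\langle Av,\chi\rangle:=(\nabla v,\nabla\chi)$. Then $R:=(I+A)^{-1}$ is the Riesz isometry of $V'$ onto $V$, and $(f_1,f_2)_{V'}=\langle f_1,Rf_2\rangle$. By elliptic regularity,
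$$W:=\{v\in H^2(\Omega):\partial_nv=0\mbox{ on }\partial\Omega\}=\{v\in V:Av\in H\},$$
and $\|v\|_{H^2}\le C(\|v\|+\|Av\|)$ on $W$. For $2\le m<\infty$, the planar Gagliardo-Nirenberg inequality and its integrated form read
\begin{equation}
\|v\|_{L^{m+2}}^{m+2}\le C\|v\|_{L^m}^m\|v\|_V^2,\qquad
L^\infty(0,T;L^m(\Omega))\cap L^2(0,T;V)\hookrightarrow L^{m+2}(Q).\label{GN}
\end{equation}

The closures of the solenoidal test fields in $L^2(\Omega)^2$ and in $H^1(\Omega)^2$ are denoted by $G_{div}$ and $V_{div}$. The form $b(u,v,w):=\int_\Omega(u\cdot\nabla)v\cdot w$ on $V_{div}$ is antisymmetric in $v,w$. Likewise,
\begin{equation}
\langle u\cdot\nabla\varphi,\chi\rangle=-(\varphi u,\nabla\chi),\qquad\forall u\in V_{div},\quad\forall\varphi,\chi\in V.\label{conv}
\end{equation}

We shall need the following elementary lemma from \cite{St}.

\begin{lem}\label{stamp}
Let $e:[k_0,\infty)\to[0,M]$ be nonincreasing and satisfy $(l-k)^4e(l)\le Ke(k)^\gamma$ for all $l>k\ge k_0$, where $K,M>0$ and $\gamma>1$. Then $e(k_0+d)=0$, where $d^4:=KM^{\gamma-1}2^{4\gamma/(\gamma-1)}$.
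\end{lem}
\begin{proof}
Put $k_j:=k_0+d(1-2^{-j})$. Induction gives $e(k_j)\le M2^{-4j/(\gamma-1)}$, and $e(k_0+d)\le e(k_j)$ for every $j$.
\end{proof}

The hypotheses on the kernel and on the potential are those of \cite{FGK}.
\begin{description}
\item[(H1)] $J\in W^{1,1}(\mathbb{R}^2)$ is even, and $a\ge0$ in $\Omega$.
\item[(H2)] $F\in C^{2,1}_{loc}(\mathbb{R})$, and $F''(s)+a(x)\ge c_0$ on $\mathbb{R}\times\Omega$ for some $c_0>0$.
\item[(H3)] $F''(s)+a(x)\ge c_1|s|^{2q}-c_2$ on $\mathbb{R}\times\Omega$ for some $c_1,c_2,q>0$.
\item[(H4)] $|F'|^r\le c_3|F|+c_4$ on $\mathbb{R}$ for some $c_3>0$, $c_4\ge0$ and $r\in(1,2]$.
\end{description}
If $\varphi,\mu\in V$ are related by \eqref{s2}, then the chain rule on almost every coordinate line gives
\begin{equation}
\nabla\mu=\beta\nabla\varphi+g(\varphi),\qquad\beta:=a+F''(\varphi)\ge c_0,\qquad g(\varphi):=\varphi\nabla a-\nabla J\ast\varphi.\label{grad}
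\end{equation}
The operator $g$ is linear, and $\|g(\varphi)\|_{L^p}\le2\|\nabla J\|_{L^1}\|\varphi\|_{L^p}$ for $1\le p\le\infty$. If $\varphi\in V$ and $|\varphi|\le L$, then $\mu\in V$ automatically, and almost everywhere
\begin{equation}
C^{-1}(1+|\nabla\varphi|)\le1+|\nabla\mu|\le C(1+|\nabla\varphi|),\qquad|\nabla\beta|\le C(1+|\nabla\varphi|),\label{point}
\end{equation}
with $C$ depending on $L$.

By a \emph{weak solution} to \eqref{s1}--\eqref{s4} we mean a pair $[u,\varphi]$ which takes the initial values and, with $\mu$ given by \eqref{s2}, satisfies
\begin{align}
&u\in L^2(0,T;V_{div})\cap H^1(0,T;V_{div}'),\qquad\mu\in L^2(0,T;V),\nonumber\\
&\varphi\in L^\infty(0,T;L^{2+2q}(\Omega))\cap L^2(0,T;V)\cap H^1(0,T;V'),\nonumber\\
&\varphi_t+u\cdot\nabla\varphi+A\mu=0\quad\mbox{in }V',\label{w1}\\
&\langle u_t,v\rangle+\nu(\nabla u,\nabla v)+b(u,u,v)=\int_\Omega(h-\varphi\nabla\mu)\cdot v,\qquad\forall v\in V_{div},\label{w2}
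\end{align}
for almost every $t$. In particular, $u\in C([0,T];G_{div})$ and $\varphi\in C([0,T];H)$. The two results that we take from the literature are the following.

\begin{thm}\label{known}
{\rm(a) (\cite[Theorem 1 and Corollary 1]{CFG})} Assume (H1)--(H4), and let $u_0\in G_{div}$, $\varphi_0\in L^\infty(\Omega)$, $h\in L^2(0,T;G_{div})$. There is a weak solution for which
\begin{equation}
\|\varphi\|_{L^\infty(0,T;L^{2+2q})}+\|\varphi\|_{L^2(0,T;V)}+\|\nabla\mu\|_{L^2(Q)}\label{wnorm}
\end{equation}
is bounded by a nondecreasing function of the norms of the data.

{\rm(b) (\cite[Chapter III, Theorems 3.2 and 3.10]{T})} The Navier-Stokes problem in $\Omega$ with no-slip condition, initial value in $V_{div}$ and force in $L^2(Q)^2$ has exactly one solution in $L^\infty(0,T;G_{div})\cap L^2(0,T;V_{div})$. It satisfies
\begin{equation}
u\in L^\infty(0,T;V_{div})\cap L^2(0,T;H^2(\Omega)^2),\qquad u_t\in L^2(0,T;G_{div}),\label{r1}
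\end{equation}
and these norms are bounded by a nondecreasing function of the norms of the data.
\end{thm}

The bound in (a) is the one furnished by the energy inequality (see also \cite[Section 2]{FGG}).

\section{Strong solutions by time translation}
Set $\mu_0:=a\varphi_0-J\ast\varphi_0+F'(\varphi_0)$. The result to be proved is

\begin{thm}\label{main}
Assume (H1)--(H4). Let $u_0\in V_{div}$, $\varphi_0\in V\cap L^\infty(\Omega)$, $h\in L^2_{loc}([0,\infty);G_{div})$ and $T>0$.
\begin{description}
\item[(i)] Problem \eqref{s1}--\eqref{s4} has a unique weak solution. This solution is strong, that is, it satisfies \eqref{r1} and
\begin{equation}
\varphi\in L^\infty(Q)\cap L^\infty(0,T;V),\qquad\varphi_t\in L^2(0,T;H),\qquad\mu\in L^2(0,T;W).\label{r2}
\end{equation}
\item[(ii)] If $\varphi_0\in H^2(\Omega)$, then
\begin{equation}
\varphi\in L^\infty(0,T;W^{1,p}(\Omega)),\qquad2\le p<\infty.\label{r3}
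\end{equation}
\item[(iii)] The condition $\mu_0\in W$ is necessary and sufficient for
\begin{equation}
\varphi_t\in L^\infty(0,T;H)\cap L^2(0,T;V).\label{r4}
\end{equation}
When $J\in W^{2,1}(\mathbb{R}^2)$, it is also necessary and sufficient for
\begin{equation}
\varphi\in L^\infty(0,T;H^2(\Omega)).\label{r5}
\end{equation}
On $(\tau,T)$, for any $\tau>0$, these conclusions hold without the condition on $\mu_0$.
\item[(iv)] The solutions $[u_i,\varphi_i]$ with data $[u_{0i},\varphi_{0i},h_i]$, $i=1,2$, satisfy
\begin{align}
&\|u_1(t)-u_2(t)\|^2+\|\varphi_1(t)-\varphi_2(t)\|_{V'}^2+\int_0^t\big(\|\nabla(u_1-u_2)\|^2+\|\varphi_1-\varphi_2\|^2\big)\nonumber\\
&\le\Lambda\Big(\|u_{01}-u_{02}\|^2+\|\varphi_{01}-\varphi_{02}\|_{V'}^2+\|h_1-h_2\|_{L^2(0,T;G_{div})}^2\Big)\label{cd}
\end{align}
for all $t\in[0,T]$. Here $\Lambda$ depends on $T,F,J,\Omega,\nu$ and, continuously and increasingly, on $\|\nabla u_{0i}\|$, $\|\varphi_{0i}\|_{L^\infty}$ and $\|h_i\|_{L^2(0,T;G_{div})}$.
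\end{description}
\end{thm}

\begin{oss}
{\upshape In \cite[Theorem 2]{FGK}, properties \eqref{r4} and \eqref{r5} are derived from $\varphi_t(0)\in H$, which is regarded as a consequence of $\varphi_0\in H^2(\Omega)$. However, \eqref{w1} prescribes $\varphi_t(0)=-A\mu_0-u_0\cdot\nabla\varphi_0$. For $\varphi_0\in H^2(\Omega)$, this belongs to $H$ precisely when $\mu_0\in W$. Our condition is therefore the one actually used there. If $\varphi_0\in H^2(\Omega)$ and $J\in W^{2,1}(\mathbb{R}^2)$, it reduces to $\partial_n\mu_0=0$.}
\end{oss}

\begin{oss}
{\upshape The mean of $\varphi$ is conserved, and on functionals with zero mean $\|\cdot\|_{V'}$ is equivalent to the dual norm used in \cite{FGK}. Hence \eqref{cd} contains the estimate stated there. It also allows the two means to differ.}
\end{oss}

\begin{proof}
Let $[u,\varphi]$ be any weak solution; one exists by Theorem \ref{known}(a). Constants $C$ may depend on $T,F,J,\Omega,\nu$ and, in a nondecreasing way, on \eqref{wnorm} and on the norms of the data which are assumed finite at that point.

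\medskip
\textbf{Step 1. Boundedness of $\varphi$ and regularity of $u$}

By \eqref{GN} with $m=2+2q$, both $\varphi$ and $g(\varphi)$ belong to $L^\sigma(Q)$, where $\sigma:=4+2q>4$. For $k\ge k_0:=\|\varphi_0\|_{L^\infty}$ set
$$\xi_k:=(\varphi-k)_+-(-\varphi-k)_+\in L^2(0,T;V),\qquad E_k:=\{|\varphi|>k\}\subset Q.$$
Test \eqref{w1} by $\xi_k$. The transport term equals $\langle u\cdot\nabla\xi_k,\xi_k\rangle$, which vanishes by \eqref{conv}. Thus \eqref{grad} and Young's inequality give
$$\frac{d}{dt}\|\xi_k\|^2+c_0\|\nabla\xi_k\|^2\le\frac1{c_0}\int_{\{|\varphi(t)|>k\}}|g(\varphi)|^2,\qquad\xi_k(0)=0.$$
We integrate in time, and use \eqref{GN} with $m=2$ and H\"older's inequality. For $l>k$ this yields
$$(l-k)^4|E_l|\le\|\xi_k\|_{L^4(Q)}^4\le C\Big(\int_{E_k}|g(\varphi)|^2\Big)^2\le C|E_k|^{2-4/\sigma}.$$
Since $2-4/\sigma>1$, Lemma \ref{stamp} shows that $\|\varphi\|_{L^\infty(Q)}\le C$. The force $h-\varphi\nabla\mu$ in \eqref{w2} is then in $L^2(Q)^2$, and Theorem \ref{known}(b) gives \eqref{r1}. In particular, $u\in L^2(0,T;L^\infty(\Omega)^2)$.

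\medskip
\textbf{Step 2. An inequality for differences}

From now on, $(X,Y)$ stands for either of the pairs $(V',H)$ and $(H,V)$. For $i=1,2$, let $u_i\in L^2(0,T;V_{div})$, and let $\varphi_i\in L^2(0,T;V)\cap H^1(0,T;V')$ satisfy $|\varphi_i|\le C$ and
$$\partial_t\varphi_i+u_i\cdot\nabla\varphi_i+A\mu_i=f_i\in L^2(0,T;X),$$
where $\mu_i$ corresponds to $\varphi_i$ through \eqref{s2}. We claim that $\psi:=\varphi_1-\varphi_2$ obeys
\begin{equation}
\frac{d}{dt}\|\psi\|_X^2+c_0\|\psi\|_Y^2\le m_X\|\psi\|_X^2+C\|u_1-u_2\|^2+2\|f_1-f_2\|_X\|\psi\|_X\label{key}
\end{equation}
at almost every time at which $m_X$ is finite, where
$$m_{V'}:=C\big(1+\|u_1\|_{L^\infty}^2\big),\qquad m_H:=C\big(1+\|u_1\|_{L^\infty}^2+\|\nabla\varphi_1\|_{L^4}^4\big).$$

Test the difference of the equations by $\chi:=R\psi$ if $X=V'$, and by $\chi:=\psi$ if $X=H$. In both cases $\|\psi\|\|\chi\|_V=\|\psi\|_X\|\psi\|_Y$ and $\|\chi\|_V\le\|\psi\|_Y$. By \eqref{conv}, the transport terms contribute at most
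$$|(\psi u_1+\varphi_2(u_1-u_2),\nabla\chi)|\le\big(\|u_1\|_{L^\infty}\|\psi\|_X+C\|u_1-u_2\|\big)\|\psi\|_Y.$$
Put $\eta:=\mu_1-\mu_2$, and note that $\|\eta\|+\|J\ast\psi\|_V\le C\|\psi\|$. If $X=V'$, then $AR=I-R$ and (H2) give
\begin{align*}
\langle A\eta,\chi\rangle=(\eta,\psi)-(\eta,R\psi)&\ge c_0\|\psi\|^2-(J\ast\psi,\psi)-(\eta,R\psi)\\
&\ge c_0\|\psi\|^2-C\|\psi\|_{V'}\|\psi\|.
\end{align*}
If $X=H$, we write, by \eqref{grad},
$$\nabla\eta=(a+F''(\varphi_2))\nabla\psi+(F''(\varphi_1)-F''(\varphi_2))\nabla\varphi_1+g(\psi).$$
As $F''$ is locally Lipschitz and $\|\psi\|_{L^4}^2\le C\|\psi\|\|\psi\|_V$, we obtain
$$\langle A\eta,\chi\rangle\ge c_0\|\psi\|_V^2-C\|\psi\|\|\psi\|_V-C\|\nabla\varphi_1\|_{L^4}\|\psi\|^{1/2}\|\psi\|_V^{3/2}.$$
In either case, \eqref{key} follows from Young's inequality.

\medskip
\textbf{Step 3. Comparison with a time translate}

Take $[u_1,\varphi_1]:=[u,\varphi]$, so that $f_1=0$, and set $f_0:=A\mu_0+u_0\cdot\nabla\varphi_0\in V'$. We show that
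\begin{equation}
f_0\in X,\quad m_X\in L^1(0,T)\qquad\Longrightarrow\qquad\varphi_t\in L^\infty(0,T;X)\cap L^2(0,T;Y).\label{impl}
\end{equation}
Extend $[u,\varphi]$ by $[u_0,\varphi_0]$ for $t<0$ and, for $0<s<T$, let $[u_2,\varphi_2](t):=[u,\varphi](t-s)$. This pair is admissible in Step 2, with $f_2=f_0$ on $(0,s)$ and $f_2=0$ on $(s,T)$. Moreover,
$$\psi(0)=0,\qquad\|u_1-u_2\|_{L^2(Q)}\le s\|u_t\|_{L^2(Q)},\qquad\|f_2\|_{L^1(0,T;X)}=s\|f_0\|_X.$$
The number $S:=\max_{[0,T]}\|\psi\|_X$ is finite because $\varphi\in C([0,T];H)$. Gronwall's lemma, applied to \eqref{key}, gives
$$S^2+\int_0^T\|\psi\|_Y^2\le C\big(s^2\|u_t\|_{L^2(Q)}^2+s\|f_0\|_XS\big)\exp\int_0^Tm_X.$$
Since $m_X$ does not depend on $s$, the quotients $\psi/s$ are bounded in $L^\infty(0,T;X)\cap L^2(0,T;Y)$. They converge to $\varphi_t$ in $L^2(0,T;V')$ as $s\to0$, and \eqref{impl} follows.

\medskip
\textbf{Step 4. Regularity of $\varphi$}

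For $X=V'$, the premises of \eqref{impl} hold by Step 1. Hence $\varphi_t\in L^\infty(0,T;V')\cap L^2(0,T;H)$. By \eqref{w1} and \eqref{conv},
$$\|\mu\|_V=\|\mu+A\mu\|_{V'}\le\|\mu\|+\|\varphi_t\|_{V'}+\|\varphi u\|\le C,$$
so that $\varphi\in L^\infty(0,T;V)$ by \eqref{point}. Then $A\mu=-\varphi_t-u\cdot\nabla\varphi\in L^2(0,T;H)$, which completes the proof of \eqref{r2}. Applying \eqref{GN} to $\nabla\mu$ and using \eqref{point}, we also find
\begin{equation}
\|\nabla\varphi\|_{L^4}^4\le C\big(1+\|\mu\|_{H^2}^2\big)\in L^1(0,T).\label{L4}
\end{equation}
Thus $m_H\in L^1(0,T)$. The first assertion of (iii) now results from the cycle
$$\mu_0\in W\quad\Longrightarrow\quad\eqref{r4}\quad\Longrightarrow\quad\mu\in L^\infty(0,T;W)\quad\Longrightarrow\quad\mu_0\in W.$$
Indeed, if $\mu_0\in W$, then $\nabla\varphi_0\in L^4(\Omega)^2$ by \eqref{point}. So $f_0\in H$, and \eqref{impl} with $X=H$ is \eqref{r4}. If \eqref{r4} holds, then \eqref{w1}, \eqref{r1} and \eqref{L4} give, for almost every $t$,
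$$\|\mu\|_{H^2}\le C\big(\|\mu\|+\|\varphi_t\|+\|u\|_{L^4}\|\nabla\varphi\|_{L^4}\big)\le C\big(1+\|\varphi_t\|+\|\mu\|_{H^2}^{1/2}\big),$$
whence $\mu\in L^\infty(0,T;W)$. The last implication follows from $\mu\in C([0,T];H)$ and weak compactness in $W$. Note that, when $\mu_0\in W$, \eqref{r3} is immediate from $\mu\in L^\infty(0,T;W)$, the Sobolev embedding and \eqref{point}.

Let $J\in W^{2,1}(\mathbb{R}^2)$, so that $a\in W^{2,\infty}(\Omega)$ and $g(\varphi)\in L^\infty(0,T;V^2)$. Suppose that one of $\varphi$, $\mu$ lies in $L^\infty(0,T;H^2(\Omega))$. By \eqref{point}, $\beta$ and $1/\beta$ are then bounded in $W^{1,4}(\Omega)$, hence as multipliers on $V$. By \eqref{grad}, the other function lies in $L^\infty(0,T;H^2(\Omega))$ too. In view of \eqref{r2}, property \eqref{r5} is therefore equivalent to $\mu\in L^\infty(0,T;W)$.

Finally, for almost every $\tau$ we have $u(\tau)\in V_{div}$, $\varphi(\tau)\in V\cap L^\infty(\Omega)$ and $\mu(\tau)\in W$. Taking such a $\tau$ as initial time completes the proof of (iii).

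\medskip
\textbf{Step 5. Continuous dependence and uniqueness}

Let $[u_i,\varphi_i]$ be any two weak solutions with data as in (iv). Step 1 applies to both. By \eqref{grad},
$$-\varphi\nabla\mu=\mathcal{K}(\varphi)-\nabla\Big(\frac a2\varphi^2+\varphi F'(\varphi)-F(\varphi)\Big),\qquad\mathcal{K}(\varphi):=\varphi\,(\nabla J\ast\varphi)-\frac{\varphi^2}2\nabla a.$$
The gradient does not contribute to \eqref{w2}, and $\|\mathcal{K}(\varphi_1)-\mathcal{K}(\varphi_2)\|\le C\|\psi\|$. Test the difference of the equations \eqref{w2} by $v:=u_1-u_2$. Since
$$|b(u_1,u_1,v)-b(u_2,u_2,v)|=|b(v,v,u_1)|\le\|u_1\|_{L^\infty}\|v\|\|\nabla v\|,$$
we get
$$\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2\le C\big(1+\|u_1\|_{L^\infty}^2\big)\|v\|^2+\frac{c_0}2\|\psi\|^2+\|h_1-h_2\|^2.$$
Add \eqref{key} with $X=V'$ and $f_1=f_2=0$. Gronwall's lemma gives \eqref{cd}, and uniqueness with it. Each solution is thus the one of Theorem \ref{known}(a), so \eqref{wnorm} is controlled by the data. Consequently $\Lambda$ is a nondecreasing function of the norms listed in (iv), and we may replace it by a continuous increasing majorant.

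\medskip
This proves the theorem, except for (ii) in the case $\mu_0\notin W$, which is settled in the next section.
\end{proof}

\section{Incompatible initial data}
We first check that smoothness of $\varphi_0$ does not imply $\mu_0\in W$, whatever the choice of $J$ and $F$. Fix $x_0\in\partial\Omega$ and take $\varphi_0(x):=\sin\big(k\,n(x_0)\cdot(x-x_0)\big)$, $k>0$. The convolution of an integrable function with a bounded one is continuous, so $\mu_0\in C^1(\overline\Omega)$. By \eqref{grad},
$$\partial_n\mu_0(x_0)\ge c_0k-2\|\nabla J\|_{L^1}>0$$
for large $k$. By Theorem \ref{main}(iii), \eqref{r4} fails for this datum, and so does \eqref{r5} when $J\in W^{2,1}(\mathbb{R}^2)$.

For such data \eqref{r3} cannot be deduced from \eqref{r4}, as is done in \cite{FGK}. We use instead an integral gradient estimate of Bernstein type. It rests on the classical identity (cf. \cite[Section 3.1]{Gr})
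\begin{equation}
(\Delta v,\dive z)=(\nabla^2v,\nabla z)+\int_{\partial\Omega}\kappa\,\nabla v\cdot z,\label{gris}
\end{equation}
valid for $v\in W$ and $z\in V^2$ with $z\cdot n=0$, where $\kappa$ is the curvature of $\partial\Omega$. For smooth $v$, two integrations by parts give \eqref{gris} with boundary integrand $-(\nabla^2v\,n)\cdot z$. This equals $\kappa\nabla v\cdot z$, as one sees by differentiating $\nabla v\cdot n=0$ along $\partial\Omega$. The general case follows since the Neumann eigenfunctions span a dense subspace of $W$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $p\in[2,\infty)$ and set $\omega:=(1+|\nabla\mu|^2)^{1/2}$. By \eqref{point}, $\omega(0)\in L^p(\Omega)$, and it suffices to bound $\omega$ in $L^\infty(0,T;L^p(\Omega))$. By \eqref{r2}, $\mu_t=\beta\varphi_t-J\ast\varphi_t\in L^2(Q)$. Hence $\mu\in H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V)$, and
\begin{equation}
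\mu_t=\beta\Delta\mu+f,\qquad|f|=|\beta u\cdot\nabla\varphi+J\ast\varphi_t|\le C\big(\|u\|_{L^\infty}+\|\varphi_t\|\big)\omega,\label{mueq}
\end{equation}
where we used $J\in W^{1,1}(\mathbb{R}^2)\subset L^2(\mathbb{R}^2)$. For $k>1$ define
\begin{gather*}
\rho:=\min\{\omega,k\}^{p-2},\qquad w:=\rho\nabla\mu,\qquad\zeta:=\rho^{1/2}\omega,\qquad D:=\|\rho^{1/2}\nabla^2\mu\|,\\
y:=\int_\Omega\int_0^\omega s\min\{s,k\}^{p-2}\,ds\,dx.
\end{gather*}
Then $py(0)\le\|\omega(0)\|_{L^p}^p$. Also $\|\zeta\|^2\le py$, because $\min\{s,k\}\ge(s/\omega)\min\{\omega,k\}$ for $s\le\omega$. Both $w$ and $\zeta$ are globally Lipschitz functions of $\nabla\mu$. We have $w\cdot n=0$ on $\partial\Omega$ and
$$\nabla w=\rho\nabla^2\mu+(p-2)\mathbf{1}_{\{\omega<k\}}\,\rho\,\omega^{-2}\,\nabla\mu\otimes(\nabla^2\mu\,\nabla\mu).$$
Therefore, with constants that depend on $p$ but not on $k$,
\begin{equation}
\nabla^2\mu:\nabla w\ge\rho|\nabla^2\mu|^2,\qquad|\nabla w|\le C\rho|\nabla^2\mu|,\qquad\|\nabla\zeta\|\le CD.\label{alg}
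\end{equation}

The function $y$ is absolutely continuous, with $y'=-(\mu_t,\dive w)$. Indeed, this is clear when $\mu$ is replaced by a mollification in time. In the limit, the time derivatives converge strongly in $L^2(Q)$ and the corresponding fields $w$ converge weakly in $L^2(0,T;V^2)$.

By \eqref{point} and \eqref{L4}, $\nabla\beta\in L^4(Q)^2$. For almost every $t$ we may thus take $v=\mu$ and $z=\beta w$ in \eqref{gris}. Together with \eqref{alg}, this gives
$$(\beta\Delta\mu,\dive w)\ge c_0D^2-CD\|\nabla\beta\|_{L^4}\|\zeta\|_{L^4}-C\|\zeta\|_{L^2(\partial\Omega)}^2.$$
By \eqref{mueq}, \eqref{alg}, \eqref{GN} and the trace inequality, we also have
\begin{align*}
&|(f,\dive w)|\le C\big(\|u\|_{L^\infty}+\|\varphi_t\|\big)\|\zeta\|D,\\
&\|\zeta\|_{L^4}^2+\|\zeta\|_{L^2(\partial\Omega)}^2\le C\|\zeta\|\|\zeta\|_V\le C\|\zeta\|\big(\|\zeta\|+D\big).
\end{align*}
Absorbing $D$ by Young's inequality, we arrive at
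$$y'\le C\big(1+\|\nabla\beta\|_{L^4}^4+\|u\|_{L^\infty}^2+\|\varphi_t\|^2\big)y.$$
The coefficient is integrable and independent of $k$. Hence $\|\zeta(t)\|^2\le C\|\omega(0)\|_{L^p}^p$ on $[0,T]$. As $k\to\infty$, $\zeta^2$ increases to $\omega^p$, and \eqref{r3} follows.
\end{proof}

\begin{oss}
{\upshape For a given $p$, this argument uses only $\varphi_0\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$. Thus the system propagates $W^{1,p}$ regularity of the order parameter for each $p\in(2,\infty)$.}
\end{oss}

\end{document}
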